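# Combinatorial Hopf algebras from induction and restriction: existence and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct towers of finite-dimensional algebras whose Grothendieck groups, under adjoint induction and restriction functors, are the Malvenuto–Reutenauer and Loday–Ronco Hopf algebras. More generally, we categorify the Hopf algebra of every hereditary species. As in Harish-Chandra induction, the embeddings are not unital. This is unavoidable: a unital Hopf tower with one simple module in degree 1 has at most $2^{n-1}$ in degree $n$. We also prove the weak classification conjecture of Bergeron, Lam and Li whenever the algebra in degree 2 is semisimple, and we disprove its strong form.

## 1. Introduction

Algebras and modules are finite-dimensional over $\mathbb C$. Following Bergeron and Li [BL], a *tower* is a sequence of algebras $A_n$, with $A_0=\mathbb C$, together with an associative family of injective multiplicative linear maps
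$$\rho:A_m\otimes A_n\to A_{m+n},$$
equal to the identity if $m$ or $n$ is $0$. Put $1_{m,n}=\rho(1\otimes1)$. We require $A_{m+n}1_{m,n}$ and $1_{m,n}A_{m+n}$ to be projective over $A_m\otimes A_n$, on the right and the left respectively. The adjoint functors
$$\operatorname{Ind}M=A_{m+n}1_{m,n}\otimes_{A_m\otimes A_n}M,\qquad \operatorname{Res}_{m,n}N=1_{m,n}N$$
are then exact and preserve projectives.

The tower is *unital* if every $1_{m,n}$ equals $1$. Both cases are treated in [BL]. The symmetric groups give a unital tower. Harish-Chandra induction for $\mathrm{GL}_n(\mathbb F_q)$ gives a non-unital one.

Let $K(A)$ and $G(A)$ be the sums over $n$ of the Grothendieck groups of projective modules and of all modules. We call $A$ a *Hopf tower* if Ind and Res make them Hopf algebras that are dual under $\langle P,M\rangle=\dim\operatorname{Hom}(P,M)$. Thibon asked which combinatorial Hopf algebras arise in this way (see [BLL]).

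### Previous results

Known Hopf towers give Sym and its tensor powers [Ze], subalgebras and quotients of Sym [LLT, Kh], the pair NSym, QSym [KT], and its coloured versions [HNT2]. To my knowledge, every known example is commutative or cocommutative.

Hivert, Novelli and Thibon conjectured that the Loday–Ronco algebra comes from a tower [HNT1]. Virmaux studied this question and obtained partial categorifications of that algebra and of the Malvenuto–Reutenauer algebra FQSym [Vi].

Aliniaeifard and Thiem realized FQSym on superclass functions of a tower of groups [AT]. Their product is the adjoint of their coproduct only after a twist by a map $\star$ that inverts permutations. They asked for a representation-theoretic meaning of $\star$, and for functors realizing the maps between FQSym and other Hopf algebras.

For unital Hopf towers, Bergeron, Lam and Li proved that $\dim A_n=(\dim A_1)^n\,n!$ [BLL]. For $A_1=\mathbb C$ they conjectured:

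* *(weak form)* the pair $K(A),G(A)$, with its distinguished bases, is that of a Hecke or nilCoxeter tower;
* *(strong form)* $A$ is isomorphic to such a tower.

The weak form was known when all the $A_n$ are semisimple, by Zelevinsky's theorem.

### New results

The following notion is an ordered variant of directed restriction species [GKT, Fl].

**Definition.** A *hereditary species* $\Omega$ assigns to each finite set $E$ a set $\Omega[E]$ of structures, with exactly one empty structure. It has the following data, all compatible with relabelling.

1. Each $\omega\in\Omega[E]$ carries a total order $<_\omega$ and a preorder $\preceq_\omega$ on $E$.
2. For $B\subseteq E$ there is a restriction $\omega|_B\in\Omega[B]$, carrying the induced orders. We have $\omega|_E=\omega$ and $(\omega|_B)|_C=\omega|_C$.
3. There is an associative unital product $\Omega[E]\times\Omega[F]\to\Omega[E\sqcup F]$ with $(\omega\eta)|_B=\omega|_{B\cap E}\,\eta|_{B\cap F}$. In $\omega\eta$, the set $E$ precedes $F$ in the total order, and no point of $E$ is comparable to a point of $F$ in the preorder.
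4. Each one-point structure has a positive integer degree, and $\deg\omega=\sum_i\deg\omega|_{\{i\}}$. There are finitely many isomorphism classes of each degree.

The isomorphism classes form a basis of a graded connected Hopf algebra $\mathbb Z\Omega$, with
$$\Delta\omega=\sum_{S}\omega|_S\otimes\omega|_{E\setminus S},$$
where $S$ runs over the *ideals* (down-sets) of $\preceq_\omega$. Here are some examples. In the last three rows, each structure also carries an arbitrary total order.

| Structures | Preorder | $\mathbb Z\Omega$ |
|---|---|---|
| pairs of total orders | their intersection | FQSym (§3) |
| plane forests, in postorder | descendant relation | noncommutative Connes–Kreimer, isomorphic to Loday–Ronco (see [Fo]) |
| set partitions | lying in the same block | NCSym |
| posets or finite topologies | the given one | their ordered Hopf algebras |
| graphs, or any finite connected cocommutative set-theoretic Hopf monoid | equality | its full Fock algebra [AM] |

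Foissy proved that every connected bidendriform bialgebra is an algebra of decorated plane forests [Fo]. So over $\mathbb Q$ the class also contains WQSym and PQSym, which are bidendriform [NT].

**Theorem A.** *For every hereditary species $\Omega$ there is an explicit Hopf tower $A=A(\Omega)$ with the following properties.*

1. *$K(A)\cong\mathbb Z\Omega$, and the structures correspond to the indecomposable projectives.*
2. *Mackey's formula holds as an isomorphism of functors.*
3. *If $\Omega'\subseteq\Omega$ is closed under restriction and product, the dual surjection $G(A(\Omega))\to G(A(\Omega'))$ is induced by an exact functor commuting with* Ind *and* Res.

**Theorem B.** *For pairs of total orders, the Cartan map $K(A)\to G(A)$ is an isomorphism, and both Hopf algebras are* FQSym. *The simple modules give the Aguiar–Sottile monomial basis. The fundamental basis is given by modules $V_w$ such that:*

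* *$\operatorname{Ind}(V_u\otimes V_v)$ is filtered by the $V_w$, with $w$ running over the shifted shuffles of $u$ and $v$;*
* *$\operatorname{Res}_{m,n}V_w\cong V_{\operatorname{std}(w_1\cdots w_m)}\otimes V_{\operatorname{std}(w_{m+1}\cdots w_{m+n})}$.*

*The Hom pairing becomes $\langle F_u,F_w\rangle=\delta_{u,w^{-1}}$.*

Thus the inversion that is imposed by hand in [AT] appears here as the Cartan form.

Call a simple $A_n$-module ($n\ge1$) *cuspidal* if $\operatorname{Res}_{i,n-i}$ kills it for all $0<i<n$.

**Theorem C.** *If a Hopf tower has $v_n$ simple and $s_n$ cuspidal modules in degree $n$, then for $n\geq 1$*
$$v_n\le\sum_{k\ge1}s_k\sum_{j\ge1}v_{n-jk}.$$
*If the tower is unital and $s=v_1$, then $v_n\le s(s+1)^{n-1}$.*

The last bound is attained for every $s$ by the 0-Ariki–Koike–Shoji algebras [HNT2].

The Loday–Ronco algebra, NCSym and FQSym have rank $1$ in degree $1$ and rank greater than $4$ in degree $3$. So none of them comes from a unital Hopf tower, in any basis. The Hivert–Novelli–Thibon existence problem, read as a problem about Hopf towers, therefore has a negative answer with unital embeddings and a positive answer without. Our Cartan matrices differ from the ones they proposed.

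**Theorem D.** *Let $A$ be a unital Hopf tower with $A_1=\mathbb C$ and $A_2$ semisimple. Then one of the following holds.*

1. *$A$ is isomorphic to the Hecke tower $H(q)$ for some $q\ne0,-1$.*
2. *$G(A)\cong$ Sym, with the simple modules corresponding to the Schur functions.*
3. *$G(A)\cong$ QSym, with the simple modules corresponding to the fundamental basis.*

*So the weak Bergeron–Lam–Li conjecture holds whenever $A_2$ is semisimple. The strong conjecture is false in general.*

The weak conjecture remains open in the one other case, $A_2\cong\mathbb C[t]/(t^2)$. Theorem A does not cover coproducts that involve contraction, such as that of matroids.

## 2. Proof of Theorem A

The basis constructed below generalizes the pictures of Zelevinsky and Malvenuto–Reutenauer [MR]. Its multiplication generalizes that of the nilCoxeter algebra. Structures are totally ordered, so an isomorphism between two of them is unique.

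### 2.1 Differences and compatibility

A structure *splits* if it is a product of two nonempty structures. For $\omega\in\Omega[E]$ and nonempty $B\subseteq E$, put
$$\operatorname{sig}_B(\omega)=\begin{cases}\ast&\text{if $|B|\ge3$ and $\omega|_B$ splits,}\\ \omega|_B&\text{otherwise.}\end{cases}$$
For $\omega,\eta\in\Omega[E]$, define the *difference set*
$$D(\omega,\eta)=\{B:\operatorname{sig}_B(\omega)\ne\operatorname{sig}_B(\eta)\}.$$

Write $\omega\sim\eta$ if $\omega$ and $\eta$ agree on single points and, for every two-element set $B$, one of the following holds:

* $\omega|_B=\eta|_B$;
* one of $\omega|_B,\eta|_B$ splits, and its first point forms an ideal of the other.

This relation is reflexive and symmetric.

**Lemma 1.** *If $D(\omega,\eta)=\emptyset$, then $\omega=\eta$.*

*Proof.* By induction, all proper restrictions agree. Comparing $\operatorname{sig}_E$, we may assume that $|E|\ge3$ and that both structures split. Their total orders agree, so they split after initial segments $S$ and $S'$ of the same order, say with $S\subseteq S'$. Put $R=S'\setminus S$ and $T=E\setminus S'$. Then
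$$\omega=\omega|_S\,\eta|_{R\cup T}=\omega|_S\,\omega|_R\,\omega|_T=\omega|_{S'}\,\omega|_T=\eta.\qquad\square$$

**Lemma 2.** *Let $E=S\sqcup T$, $\omega_1\in\Omega[S]$, $\omega_2\in\Omega[T]$ and $\eta\in\Omega[E]$.*

*(a) $\omega_1\omega_2\sim\eta$ if and only if $S$ is an ideal of $\eta$, $\omega_1\sim\eta|_S$ and $\omega_2\sim\eta|_T$.*

*(b) If $\omega_1\sim\eta_1$ and $\omega_2\sim\eta_2$, then $\omega_1\omega_2\sim\eta_1\eta_2$ and $D(\omega_1\omega_2,\eta_1\eta_2)=D(\omega_1,\eta_1)\sqcup D(\omega_2,\eta_2)$.*

*Proof.* (a) Let $B=\{i,j\}$ with $i\in S$ and $j\in T$. Then $(\omega_1\omega_2)|_B$ splits, with first point $i$. If $\eta|_B$ also splits, then $\{i\}$ is automatically an ideal of it. So the condition at $B$ says exactly that $j\not\preceq_\eta i$. The remaining conditions concern subsets of $S$ or of $T$.

(b) Compatibility follows from (a). Suppose $B$ meets both $S$ and $T$. If $|B|\ge3$, both signatures are $\ast$. If $|B|=2$, both are the same product of one-point structures. $\square$

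### 2.2 The algebras

Let $A_n$ have as basis the isomorphism classes $[\omega,\eta]$ of pairs $\omega\sim\eta$ of degree $n$ on a common set.

Set $[\omega,\eta][\eta',\theta]=0$ if $\eta\not\cong\eta'$. Otherwise relabel so that $\eta'=\eta$, and set
$$[\omega,\eta][\eta,\theta]=\begin{cases}[\omega,\theta]&\text{if }D(\omega,\eta)\cap D(\eta,\theta)=\emptyset,\\0&\text{otherwise.}\end{cases}$$
In the first case, $\eta$ agrees with $\omega$ or with $\theta$ on each two-element set, so $\omega\sim\theta$. Moreover,
$$D(\omega,\theta)=D(\omega,\eta)\sqcup D(\eta,\theta).$$
Hence either bracketing of a composable triple is nonzero exactly when the three difference sets are pairwise disjoint. So $A_n$ is associative.

The algebra is graded by $|D|$. By Lemma 1, its degree-zero part is spanned by the orthogonal idempotents $e_\omega=[\omega,\omega]$, whose sum is $1$. Thus the simple modules $L_\omega$ are one-dimensional and indexed by the isomorphism classes of structures. Their projective covers are $P_\omega=A_ne_\omega$.

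Define
$$\rho([\omega_1,\eta_1]\otimes[\omega_2,\eta_2])=[\omega_1\omega_2,\eta_1\eta_2].$$
A structure has at most one initial segment of a given degree. Together with Lemma 2(b), this shows that $\rho$ is injective and multiplicative. It is associative because the product of $\Omega$ is.

### 2.3 Induction and restriction

Since $\rho(e_\omega\otimes e_\eta)=e_{\omega\eta}$, we have $\operatorname{Ind}(P_\omega\otimes P_\eta)\cong P_{\omega\eta}$.

Fix $\eta\in\Omega[E]$ of degree $m+n$. By Lemma 2(a), the module $1_{m,n}P_\eta$ has basis $[\omega_1\omega_2,\eta]$, where $S$ is an ideal of degree $m$, $T=E\setminus S$, $\omega_1\sim\eta|_S$ and $\omega_2\sim\eta|_T$. We claim that
$$[\omega_1\omega_2,\eta]=\rho\big([\omega_1,\eta|_S]\otimes[\omega_2,\eta|_T]\big)\cdot[\eta|_S\,\eta|_T,\eta].\tag{1}$$
Indeed, each member of the first factor's difference set lies in $S$ or in $T$, while each member of the second meets both.

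By (1), right multiplication by the elements $[\eta|_S\,\eta|_T,\eta]$ defines a module map
$$\bigoplus_SP_{\eta|_S}\otimes P_{\eta|_T}\longrightarrow1_{m,n}P_\eta\tag{2}$$
that is bijective on bases. The anti-involution $[\omega,\eta]\mapsto[\eta,\omega]$ commutes with $\rho$. It gives the mirror isomorphism
$$e_\eta A_{m+n}1_{m,n}\cong\bigoplus_Se_{\eta|_S}A_m\otimes e_{\eta|_T}A_n.\tag{3}$$
So $A$ is a tower, and $K(A)\cong\mathbb Z\Omega$ as an algebra and as a coalgebra.

Adjunction makes the coproduct of $G(A)$ dual to the product of $K(A)$. By (3),
$$e_\eta\operatorname{Ind}(M\otimes N)\cong\bigoplus_Se_{\eta|_S}M\otimes e_{\eta|_T}N,$$
so the product of $G(A)$ is dual to the coproduct of $K(A)$. This proves part 1.

For part 3, let $e$ denote, in each degree, the sum of the $e_\omega$ with $\omega\in\Omega'$. Then $A(\Omega')=eAe$. The exact functor $M\mapsto eM$ keeps the $L_\omega$ with $\omega\in\Omega'$ and kills the others. It commutes with Res because $e1_{m,n}=\rho(e\otimes e)$. The natural map $\operatorname{Ind}((e\otimes e)M)\to e\operatorname{Ind}M$ is an isomorphism by (3).

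### 2.4 Mackey's formula

Let $m+n=k+l$. Consider the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of nonnegative integers with row sums $k,l$ and column sums $m,n$. Part 2 is the bimodule isomorphism
$$\bigoplus_{a,b,c,d}(A_k1_{a,b}\otimes A_l1_{c,d})\underset{A_a\otimes A_b\otimes A_c\otimes A_d}{\otimes}(1_{a,c}A_m\otimes1_{b,d}A_n)\cong1_{k,l}A_{m+n}1_{m,n}.\tag{4}$$

For each matrix, put
$$X=\sum[\theta_{11}\theta_{12}\theta_{21}\theta_{22},\ \theta_{11}\theta_{21}\theta_{12}\theta_{22}],$$
summed over the classes $\theta_{ij}$ whose degrees are the matrix entries. The difference set of each term consists of the pairs with one point in $\theta_{12}$ and one in $\theta_{21}$. Hence
$$\rho(u_{11}\otimes u_{12}\otimes u_{21}\otimes u_{22})\,X=X\,\rho(u_{11}\otimes u_{21}\otimes u_{12}\otimes u_{22}).$$
So $y\otimes z\mapsto\rho(y)X\rho(z)$ is a well-defined bimodule map from the left side of (4) to the right side.

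By (2) and (3), a basis element of the left side consists of:

* structures $\omega_1,\omega_2,\eta_1,\eta_2$;
* an ideal in each, cutting it into two pieces;
* four basis elements $u_{ij}$, pairing the $j$th piece of $\omega_i$ with the $i$th piece of $\eta_j$.

By Lemma 2(a), applied twice, these data correspond bijectively to the basis elements $[\omega_1\omega_2,\eta_1\eta_2]$ of the right side.

Arrange the ground sets of the $u_{ij}$ in a $2\times2$ array. The image of our basis element is a product of four factors. Their difference sets consist respectively of subsets of a row meeting both columns, subsets of one cell, pairs in different rows and columns, and subsets of a column meeting both rows. These families are disjoint, so the image is $[\omega_1\omega_2,\eta_1\eta_2]$. This proves (4) and Theorem A. $\square$

## 3. Proof of Theorem B

Let $\Omega[E]$ consist of the pairs $(<,<')$ of total orders, with $\preceq$ their intersection. In a product on $E\sqcup F$, put $E$ first in $<$ and $F$ first in $<'$.

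Isomorphism classes correspond to permutations $\sigma$: take $E=[n]$ with its natural order, and let $<'$ list $\sigma_1,\dots,\sigma_n$. Write $w\le\sigma$ if every pair of values inverted in the word $w$ is inverted in $\sigma$. This is the weak order, and $w\le\sigma$ says that $w$ is a linear extension of $\preceq_\sigma$.

The two-point structures are chains and antichains, and only the antichains split. It follows that
$$\omega\sim\eta\iff\ <_\omega\text{ extends }\preceq_\eta\ \text{ and }\ <_\eta\text{ extends }\preceq_\omega.$$
Let $\mathcal B_w$ be the set of $\omega\in\Omega[[n]]$ such that $<_\omega$ lists $w$ and the natural order extends $\preceq_\omega$. Then $P_\sigma$ has a basis indexed by $\bigsqcup_{w\le\sigma}\mathcal B_w$.

Take $\sigma=w_0$, the antichain. A pair inverted by $<_\omega$ belongs to $D(\omega,w_0)$, so it remains inverted in every nonzero product $[\theta,\omega][\omega,w_0]$. Hence $\mathcal B_w$ is the basis of a subquotient $V_w$ of $P_{w_0}$, in which products that change the total order are set to zero.

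Relabelling by $w^{-1}$ shows that $\mathcal B_w$ contains one structure of class $\tau$ if $w^{-1}\le\tau$, and none otherwise. Thus in $G(A)$,
$$[V_w]=\sum_{\tau\ge w^{-1}}[L_\tau],\qquad[P_\sigma]=\sum_{w\le\sigma}[V_w].\tag{5}$$
Both systems are unitriangular. So the $[V_w]$ form a basis and the Cartan map is bijective. The Cartan map is a Hopf morphism, since the same functors define both Hopf structures.

The basis elements that survive in $\operatorname{Res}_{m,n}V_w$ all lie in the summand $S=\{w_1,\dots,w_m\}$ of (2). That isomorphism identifies them, with their action, with the basis of the stated tensor product.

By exactness and (3), $\operatorname{Ind}(V_u\otimes V_v)$ is the subquotient of $P_{w_0}$ with basis $\bigsqcup_w\mathcal B_w$. Here $w$ restricts to $u$ on the first $m$ values and to the shift of $v$ on the others. Filtering by the number of inversions gives the stated filtration.

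So $[V_w]\mapsto F_w$ is a Hopf isomorphism onto FQSym. The first formula in (5) identifies $[L_\tau]$ with the monomial basis element $M_{\tau^{-1}}$ of [AS]. It also shows that $\langle P_\sigma,V_w\rangle$ is $1$ if $w^{-1}\le\sigma$ and $0$ otherwise. With the second formula, this gives $\langle F_u,F_w\rangle=\delta_{u,w^{-1}}$. $\square$

Unions of chains and plane forests form subspecies of $\Omega$. So Theorem A(3) realizes the surjections from FQSym to the dual Loday–Ronco algebra, and from there to QSym, by exact functors.

## 4. Proof of Theorem C

Let $L_c$ be cuspidal of degree $k$. On $K(A)$ define
$$U_c(y)=y\,[P_c],\qquad \partial_c=(\mathrm{id}\otimes\langle\,\cdot\,,L_c\rangle)\Delta .$$
Both have nonnegative matrices in the basis of indecomposable projectives. The class $[L_c]$ is primitive, so $\partial_c$ is a derivation. Since $\partial_c[P_c]=1$, we get $\partial_cU_c=U_c\partial_c+1$.

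Let $t_n$ be the trace of $U_c\partial_c$ in degree $n$. As for differential posets [St], cyclicity of the trace gives $t_n=t_{n-k}+v_{n-k}$. Hence $t_n=\sum_{j\ge1}v_{n-jk}$. It therefore suffices to show that every diagonal entry of $\sum_cU_c\partial_c$ in positive degree is at least $1$.

Let $L$ be a simple $A_n$-module with projective cover $P$. Choose the least $k\ge1$ with $\operatorname{Res}_{n-k,k}L\ne0$, and a simple quotient $L'\otimes L_c$ of this restriction. By minimality of $k$, the module $L_c$ is cuspidal. Let $P'$ be the projective cover of $L'$.

The projective module $\operatorname{Res}P$ surjects onto $L'\otimes L_c$, so it has $P'\otimes P_c$ as a summand. Also,
$$\operatorname{Hom}(\operatorname{Ind}(P'\otimes P_c),L)=\operatorname{Hom}(P'\otimes P_c,\operatorname{Res}L)\ne0,$$
so $P$ is a summand of $\operatorname{Ind}(P'\otimes P_c)$. Thus $[P]$ occurs in $U_c\partial_c[P]$, as required.

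In a unital tower, the cuspidal modules are exactly the simple modules of degree $1$. So $v_n\le s(v_0+\dots+v_{n-1})$, and induction gives $v_n\le s(s+1)^{n-1}$. $\square$

## 5. Proof of Theorem D

We have $\dim A_n=n!$ by [BLL]. Put $x=[A_1]$. The *Cartan form* $(P,Q)=\dim\operatorname{Hom}(P,Q)$ on $K(A)$ satisfies $(PP',Q)=(P\otimes P',\Delta Q)$.

### 5.1 A Hecke algebra maps to $A$

Choose a nontrivial idempotent $\varepsilon\in A_2\cong\mathbb C^2$, and put $e=\rho(\varepsilon\otimes1)$ and $f=\rho(1\otimes\varepsilon)$. For either indecomposable projective $A_2$-module $P$, we have $\Delta_{2,1}(Px)=\Delta_{2,1}(xP)=(P+x^2)\otimes x$, and similarly for $\Delta_{1,2}$. So for all $u,v\in\{e,f\}$,
$$\begin{aligned}\dim uA_3v&=\dim(1-u)A_3(1-v)=2,\\ \dim uA_3(1-v)&=\dim(1-u)A_3v=1.\end{aligned}\tag{6}$$

Put $z=(e-f)^2$, $y=e(1-f)$ and $y'=(1-e)f$. Then $z$ commutes with $e$ and $f$, and $y-y'=e-f$. By (6), $zy=cy$ and $zy'=c'y'$ for some scalars $c,c'$.

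Let tr be the trace in the regular representation. We have $\operatorname{tr}e=\operatorname{tr}f=3$ and $z(e-f)=e-efe-f+fef$. Therefore
$$\operatorname{tr}y=\operatorname{tr}y',\qquad\operatorname{tr}zy=\operatorname{tr}zy',\qquad\operatorname{tr}z^{k+1}=\operatorname{tr}z^k(y+y')\quad(k\ge0).$$
If $\operatorname{tr}y=0$, then $z$ is nilpotent and we may take $c=c'=0$. Otherwise $c=c'$ and $z$ is not nilpotent. In both cases $z(e-f)=c(e-f)$, and $c\ne0$ implies $e\neq f$.

Choose $q\ne-1$ with $1-c=q/(1+q)^2$. Then
$$efe-fef=\frac q{(1+q)^2}(e-f).$$
This is the braid relation of the Hecke algebra $H_n=H_n(q)$, written in the idempotent generators $e_i=(T_i+1)/(q+1)$. The translates of $\varepsilon$ therefore define a morphism of towers $\varphi:H\to A$.

Extension of scalars gives an algebra map $\Phi:K(H)\to K(A)$. Define
$$\delta(P,Q)=(\Phi P,\Phi Q)-(P,Q),$$
and let $(I_n)$ be the statement that $\delta=0$ in degree $n$. It holds for $n\le2$, where $\varphi$ is an isomorphism.

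### 5.2 Known facts about Hecke algebras

For $q\ne0$, let $\ell\in\{3,4,\dots,\infty\}$ be least with $1+q+\dots+q^{\ell-1}=0$. Let $S^\lambda$ denote the Specht modules.

* **(F1)** The map $P\mapsto\sum_\lambda\langle P,S^\lambda\rangle s_\lambda$ is an isometric Hopf embedding of $K(H)$ in Sym. Its image spans $\mathbb Q[p_k:\ell\nmid k]$. In particular the Cartan form is nondegenerate [LLT, Ma].
* **(F2)** Specht modules in one block have the same multiset of contents modulo $\ell$. If $\ell$ divides no hook length of $\lambda$, then $S^\lambda$ is simple and projective [Ma].
* **(F3)** If $\ell\nmid n$, the hook modules $S^{(n-i,1^i)}$ are simple [Fa]. They are pairwise non-isomorphic, as restriction to $H_2$ shows.
* **(F4)** Let $n\ge2$ and $n\ne\ell$. An $H_n$-module that is projective over every $H_i\otimes H_{n-i}$ with $0<i<n$ is projective. For $n<\ell$ the algebra is semisimple. For $n>\ell$, every module is relatively projective with respect to $H_\ell^{\otimes\lfloor n/\ell\rfloor}$ [Du].

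For $q=0$, we have $K(H)=$ NSym and $G(H)=$ QSym [KT]. The indecomposable projectives are the ribbons $R_I$, $I\subseteq[n-1]$, dual to the fundamental basis $F_I$. The Cartan form is the pullback of the Hall inner product, and $(R_I,R_J)$ counts the permutations with descent set $I$ whose inverse has descent set $J$. Put $h_n=R_\emptyset$, the module on which all $e_i$ act by $1$, and $\bar h_n=R_{[n-1]}$.

### 5.3 The Cartan form is forced

**Lemma 3.** *Suppose that, in all degrees less than $n$, the map $\Phi$ commutes with $\Delta$ and $\delta=0$. Then $(I_n)$ holds.*

*Proof.* The Cartan form on two products is computed from lower degrees. So $\delta(P,Q)=0$ if $P$ and $Q$ both lie in the rational span of products of elements of positive degree. This span is $\ker\chi$, where $\chi=(\,\cdot\,,p_n)$ if $q\ne0$, and $\chi(R_I)=(-1)^{|I|}$ if $q=0$. If $q\ne0$ and $\ell\mid n$, then $\chi=0$ and we are done. Exclude this case from now on.

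**The case $n=3$.** Here $c\ne0$, and $H_3$ has central idempotents $h,h'$ for the trivial and sign modules. Put $r=e_1-h$, $s=e_2-h$ and $g=1-h-h'$, so that $H_3g\cong H_3r\oplus H_3s$. Use the same letters for the images in $A_3$.

If $h=0$, then (6) gives $\dim gA_3g=8>6$. So $h\ne0$, and symmetrically $h'\ne0$. Since $e\ne f$ and $\operatorname{tr}r=\operatorname{tr}s$, both $r$ and $s$ are nonzero.

Now (6) forces $\dim hA_3h=1$ and $hA_3g=gA_3h=0$, and likewise for $h'$. It also forces $\dim uA_3v=1$ for $u,v\in\{r,s\}$. These spaces account for all six dimensions, which proves $(I_3)$.

**Setup for $n\ge4$.** Since $\delta$ vanishes on $\ker\chi\times\ker\chi$, there are linear forms $\alpha,\beta$ with
$$\delta(P,Q)=\chi(P)\alpha(Q)+\beta(P)\chi(Q).$$
On indecomposables with $\chi=\pm1$, write this as $\chi(P)\chi(Q)(a_P+b_Q)$.

For projective modules, $(P,Q)=0$ implies $\delta(P,Q)\ge0$. This gives a *rectangle rule*: if $P+P'$ and $Q+Q'$ are orthogonal and lie in $\ker\chi$, then $\delta$ vanishes on all four pairs in $\{P,P'\}\times\{Q,Q'\}$.

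**The case $q=0$.** The ribbons $R_\emptyset$ and $R_{\{1\}}$ are orthogonal to every $R_J$ with $|J|\ge2$. The two complementary ribbons are orthogonal to every $R_J$ with $|J|\le1$. Both parities occur in each range.

By the rectangle rule, $a$ and $b$ take constant values $a^-,b^-$ on sets of size at most $1$, and constant values $a^+,b^+$ on larger sets. Moreover $a^-+b^+=a^++b^-=0$. The orthogonal pair $R_\emptyset,R_{\{1\}}$ gives $a^-+b^-\le0$, and the complementary pair gives $a^++b^+\le0$. These two numbers sum to zero, so $\delta=0$.

**The case $q\ne0$.** Let $P_i$ be the projective cover of $S^{(n-i,1^i)}$. By (F1) and (F3), $\chi(P_i)=(-1)^i$, and $\chi$ vanishes on the other indecomposable projectives. By (F2), $P_i$ and $P_j$ share a block only if $i\equiv j\pmod\ell$.

Let $Q$ be one of the other indecomposables. There are an even and an odd $i\le3$ with $P_i$ outside the block of $Q$. Positivity gives $\alpha(Q)=\beta(Q)=0$. It remains to treat the pairs $(P_i,P_j)$.

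Apply the rectangle rule to $\{t,t+3\}\times\{t+1,t+2\}$ and its transpose. For $0\le t\le n-4$ we get
$$a_t=a_{t+3}=-b_{t+1}=-b_{t+2},\qquad b_t=b_{t+3}=-a_{t+1}=-a_{t+2}.$$
If $n\ge5$, these equations make $a$ constant and $b=-a$, so $\delta=0$.

If $n=4$, they make every value of $\delta$ a multiple of $u=a_1+b_1$. Here $P_1$ is simple by (F2), so $(\Phi P_1,\Phi P_1)=1+u$ and $(\Phi P_1,\Phi P_2)=-u$. Thus $u\in\{0,-1\}$. If $u=-1$, the first equation gives $\Phi P_1=0$, contradicting the second. $\square$

### 5.4 The case $q\ne0$

Let $(J_n)$ be the statement that $\varphi_n$ is an isomorphism. By dimension, injectivity suffices. The following three implications prove every $(I_n)$ and $(J_n)$ by induction.

**(i) $(I_k)$ for $k<n$ and $(J_k)$ for $k\le n-2$ imply $(I_n)$.** Let $P$ have degree less than $n$. The nontrivial components of $\Delta\Phi P$ lie in degrees where $\Phi$ is an isomorphism. By nondegeneracy, they are determined by the numbers $(\Phi P'\,\Phi P'',\Phi P)=(P'P'',P)$. So $\Delta\Phi P=(\Phi\otimes\Phi)\Delta P$, and Lemma 3 applies.

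**(ii) If $n\ne\ell$, then $(I_n)$ and $(J_k)$ for $k<n$ imply $(J_n)$.** The $H_n$-module $A_n$ is projective by (F4). By $(I_n)$, it has the composition factors of the regular module. By (F1) it is the regular module, so it is faithful.

**(iii) $(I_\ell)$ and $(I_{\ell+1})$ imply $(J_\ell)$.** The hypotheses show that every simple $H_\ell$-module occurs in $A_\ell$, and every simple $H_{\ell+1}$-module occurs in $A_{\ell+1}$. So $\ker\varphi_\ell$ kills all of them.

By (F2), the non-hook Specht modules of $H_\ell$ are simple and projective. So are the $H_{\ell+1}$-modules $S^{(\ell+1-i,1^i)}$ for $1\le i\le\ell-1$. The latter restrict to $\ell-1$ distinct projective $H_\ell$-modules, whose classes are sums of two consecutive hooks. These restrictions are indecomposable, because a single hook is not orthogonal to $p_\ell$.

By the rank given in (F1), we have now listed every indecomposable projective $H_\ell$-module. Since $\ker\varphi_\ell$ kills them all, it is zero.

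Thus $A\cong H(q)$.

### 5.5 The case $q=0$

We first show that $\Phi$ is an isometric Hopf morphism. Assume this below degree $n$. Lemma 3 gives $(I_n)$, so $\dim\Phi h_n=1$. The restriction of $\Phi h_n$ to $A_i\otimes A_{n-i}$ is then a quotient of the one-dimensional module $\Phi h_i\otimes\Phi h_{n-i}$, hence isomorphic to it. The $h_k$ generate NSym, so the induction continues.

Let $\operatorname{ch}:G(A)\to\mathrm{QSym}$ be the dual Hopf morphism, and put $Q_I=\Phi R_I$. By $(I_3)$, the four modules $Q_I$ of degree $3$ are indecomposable, and only $Q_{\{1\}}$ and $Q_{\{2\}}$ can be isomorphic.

**Suppose $Q_{\{1\}}\cong Q_{\{2\}}$.** We show by induction that ch sends the simple modules bijectively to the Schur functions. This holds in degrees at most $3$.

Let $\lambda\vdash n\ge4$. Since $(h_\lambda,\bar h_{\lambda'})=1$, the module $\Phi\bar h_{\lambda'}$ has a composition factor $L$ with $\langle\Phi h_\lambda,L\rangle=1$. Then $L$ is also a quotient of $\Phi h_\lambda$. For a composition $\gamma$ with decreasing rearrangement $\gamma^+$, the Gale–Ryser theorem gives
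$$\begin{aligned}\langle\Phi h_\gamma,L\rangle&=0\quad\text{unless }\gamma^+\le\lambda,\\ \langle\Phi\bar h_\gamma,L\rangle&=0\quad\text{unless }\gamma^+\le\lambda',\end{aligned}\tag{7}$$
in dominance order.

We claim that $\operatorname{ch}L$ is symmetric, that is, $\langle\Phi h_\gamma,L\rangle$ depends only on $\gamma^+$. If $\gamma$ has at least three parts, this follows from commutativity in lower degrees. It remains to show that $L$ pairs to zero with the commutator $\Phi[h_i,h_j]$, where $i+j=n$ and $i\ne j$.

If $\lambda$ has at least three rows or equals $(2,2)$, use the first line of (7). Otherwise $\lambda$ has at least three columns, and we use the second line together with $\Phi[\bar h_i,\bar h_j]=\pm\Phi[h_i,h_j]$. This last identity holds because $\bar h_i=\pm h_i$ plus products of smaller $h$'s. The claim follows.

Now (7) forces $\operatorname{ch}L=s_\lambda$. The squares of the dimensions of these simple modules sum to $n!$, so there are no others. This is alternative 2.

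**Suppose $Q_{\{1\}}\not\cong Q_{\{2\}}$.** We show by induction that the $Q_I$ are the distinct indecomposable projectives. Let $n\ge4$.

Encode $I$ as a binary word of length $n-1$. Let $I^-$ be $I$ without its last letter, and let $\operatorname{Sub}(I)$ be the set of words obtained by deleting one letter of $I$. The branching rule for ribbons (see [BLL]) is
$$\Delta_{n-1,1}R_I=\sum_{\mu\in\operatorname{Sub}(I)}R_\mu\otimes x.$$

For a simple $A_n$-module $L$ with projective cover $P_L$, define:

* $W(L)$, the set of $I$ such that $F_I$ occurs in $\operatorname{ch}L$;
* $S(L)$, the nonempty set of $\mu$ such that $Q_\mu\otimes x$ is a summand of $\operatorname{Res}_{n-1,1}P_L$.

The multiplicity of $P_L$ in $Q_I$ is the coefficient of $F_I$ in $\operatorname{ch}L$. Since the branching rule is multiplicity-free, so is $\operatorname{ch}L$, and
$$\operatorname{Sub}(I)=\bigsqcup_{L:\ I\in W(L)}S(L).\tag{8}$$

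The composition factors of $\operatorname{Res}_{n-1,1}L$ are labelled by the words $I^-$, $I\in W(L)$. The label of a simple quotient lies in $S(L)$, as in §4. So does the label of a simple submodule: $L$ is a quotient of the module induced from it, and $K(A)$ is dual to $G(A)$.

Hence, if $\dim L>1$, there are $I\ne J$ in $W(L)$ with $I^-,J^-\in S(L)$. There are two types.

* *Type 1: $I^-=J^-=\mu$.* Then $S(L)=\operatorname{Sub}(\mu0)\cap\operatorname{Sub}(\mu1)=\{\mu\}$. Call such a $\mu$ *bad*.
* *Type 2: $I^-\ne J^-$.* Then $W(L)=\{I,J\}$, because two distinct words of equal length have at most two common superwords that are one letter longer. To see this, strip their common prefix, which any such superword must share. The rest of the superword is determined by its first letter.

In particular:

> $(\ast)$ Unless $L$ has type 1, $I^-\in S(L)$ for every $I\in W(L)$.

Suppose that $\mu$ is bad and that $\nu\in\operatorname{Sub}(\mu0)\setminus\{\mu\}$. By (8), some $L'$ has $\mu0\in W(L')$, $\nu\in S(L')$ and $\mu\notin S(L')$. By $(\ast)$, $L'$ has type 1, so $\nu$ is bad. Repeatedly appending $0$ and deleting the first letter shows that $0\cdots0$ is bad. This contradicts $\dim\Phi h_n=1$, so type 1 does not occur.

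By $(\ast)$ and (8), each $I$ now lies in exactly one $W(L)$, and $Q_I=P_L$. Type 2 would give $\operatorname{Sub}(I)=\operatorname{Sub}(J)$. But a word of length at least $3$ is determined by its set of one-letter deletions [Lo, Ch. 6]. So the $Q_I$ are distinct, and they exhaust the indecomposable projectives. This is alternative 3.

### 5.6 The strong conjecture is false

Take the nilCoxeter tower $(N_n,\rho)$, graded by length, and a scalar $t\ne0,1$. For $u\in N_m$ and homogeneous $v\in N_n$, put
$$\rho^t(u\otimes v)=t^{\,m\deg v}\rho(u\otimes v).$$
This family is associative, and each $\rho^t$ differs from $\rho$ by an automorphism of $N_m\otimes N_n$. Since the algebras are local, we obtain a unital Hopf tower with the same Grothendieck Hopf algebras as before.

Let $T$ span the radical of $N_2$, and put $a=\rho^t(T\otimes1)$ and $b=\rho^t(1\otimes T)$. Then $bab=t\,aba\ne0$. This equation is unchanged by rescaling $T$, so $t$ is an invariant of the tower. The only tower on the conjectured list with $A_3$ local is the nilCoxeter tower, for which $t=1$. $\square$

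## References

[AM] M. Aguiar, S. Mahajan, *Monoidal functors, species and Hopf algebras*, CRM Monograph Series 29, 2010.

[AS] M. Aguiar, F. Sottile, Structure of the Malvenuto–Reutenauer Hopf algebra of permutations, *Adv. Math.* 191 (2005).

[AT] F. Aliniaeifard, N. Thiem, A categorification of the Malvenuto–Reutenauer algebra via a tower of groups, arXiv:1909.01418.

[BL] N. Bergeron, H. Li, Algebraic structures on Grothendieck groups of a tower of algebras, arXiv:math/0612170.

[BLL] N. Bergeron, T. Lam, H. Li, Combinatorial Hopf algebras and towers of algebras: dimension, quantization and functorality, *Algebr. Represent. Theory* 15 (2012).

[Du] J. Du, The Green correspondence for the representations of Hecke algebras of type $A_{r-1}$, *Trans. Amer. Math. Soc.* 329 (1992).

[Fa] M. Fayers, Irreducible Specht modules for Hecke algebras of type A, *Adv. Math.* 193 (2005).

[Fl] G. Fløystad, Combinatorial Hopf algebras from restriction species with preorder cuts, arXiv:2301.06479.

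[Fo] L. Foissy, Bidendriform bialgebras, trees, and free quasi-symmetric functions, arXiv:math/0505207.

[GKT] I. Gálvez-Carrillo, J. Kock, A. Tonks, Decomposition spaces and restriction species, arXiv:1708.02570.

[HNT1] F. Hivert, J.-C. Novelli, J.-Y. Thibon, Sur quelques propriétés de l'algèbre des arbres binaires, *C. R. Math.* 337 (2003); The algebra of binary search trees, arXiv:math/0401089.

[HNT2] F. Hivert, J.-C. Novelli, J.-Y. Thibon, Yang–Baxter bases of 0-Hecke algebras and representation theory of 0-Ariki–Koike–Shoji algebras, arXiv:math/0506546.

[Kh] M. Khovanov, NilCoxeter algebras categorify the Weyl algebra, *Comm. Algebra* 29 (2001).

[KT] D. Krob, J.-Y. Thibon, Noncommutative symmetric functions IV, *J. Algebraic Combin.* 6 (1997).

[LLT] A. Lascoux, B. Leclerc, J.-Y. Thibon, Hecke algebras at roots of unity and crystal bases of quantum affine algebras, *Comm. Math. Phys.* 181 (1996).

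[Lo] M. Lothaire, *Combinatorics on words*, Addison-Wesley, 1983.

[Ma] A. Mathas, *Iwahori–Hecke algebras and Schur algebras of the symmetric group*, AMS, 1999.

[MR] C. Malvenuto, C. Reutenauer, A self paired Hopf algebra on double posets and a Littlewood–Richardson rule, *J. Combin. Theory Ser. A* 118 (2011).

[NT] J.-C. Novelli, J.-Y. Thibon, Polynomial realizations of some trialgebras, FPSAC 2006; Hopf algebras and dendriform structures arising from parking functions, *Fund. Math.* 193 (2007).

[St] R. Stanley, Differential posets, *J. Amer. Math. Soc.* 1 (1988).

[Vi] A. Virmaux, Partial categorification of Hopf algebras and representation theory of towers of $\mathcal J$-trivial monoids, FPSAC 2014.

[Ze] A. Zelevinsky, *Representations of finite classical groups*, Lecture Notes in Math. 869, 1981.
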